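# A short proof of well-posedness and exponential convergence for the physisorbate-layer problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aoki, Giovangigli, Golse and Kosuge proved that the kinetic half-space problem for a physisorbate layer has a unique solution, that this solution has an outgoing limit at infinity, and that a natural iteration converges exponentially in a weighted $L^1$ norm. We prove all these statements in about a page, with the same hypotheses and constants, from one contraction estimate in the supremum norm. The proof also gives pointwise exponential convergence at a rate uniform in space, which those authors had observed numerically.

## 1. The problem and the theorem

We write $x,v,x_*,D$ for the quantities $\zeta,c_z,\zeta_{\min},|W_{\min}|$ of [1]. The hypotheses are those of [1].

- The potential $W$ is smooth on $(0,\infty)$, with $W(0^+)=+\infty$, $W(\infty)=0$ and a single minimum $W(x_*)=-D<0$. It is decreasing and convex on $(0,x_*)$, and increasing on $(x_*,\infty)$.
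- The relaxation time $\tau:[0,\infty)\to(0,\infty)$ is increasing, and $\ell=\int_0^\infty dx/\tau(x)<\infty$.

Define the Maxwellian, the energy and the equilibrium by
$$
M(v)=\frac{e^{-v^2/2}}{\sqrt{2\pi}},\qquad \varepsilon=\frac{v^2}{2}+W(x),\qquad E=e^{-W}M=\frac{e^{-\varepsilon}}{\sqrt{2\pi}}.
$$
The physisorbate-layer problem, derived in [2], is
$$
v\,\partial_xF-W'(x)\,\partial_vF=\frac{nM-F}{\tau(x)},\qquad n(x)=\int_{\mathbb R}F(x,v)\,dv,\tag{1}
$$
for $x>0$ and $v\in\mathbb R$. The incoming distribution $F_\infty(v)$, $v<0$, is prescribed at $x=\infty$. All functions are taken to be Borel measurable.

**Solutions.** As in [1], the equation is read along its characteristics, the trajectories $(X(t),\dot X(t))$ of $\ddot X=-W'(X)$. These exist for all time, since conservation of $\varepsilon$ bounds the speed and keeps $X$ away from $0$. A *solution* is a function $F$, with $F/E$ bounded, that is locally absolutely continuous along each trajectory and satisfies there
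$$
\frac{dF}{dt}=\frac{nM-F}{\tau}\quad\text{a.e.},\qquad\quad
\lim_{t\to-\infty}F=F_\infty(-\sqrt{2\varepsilon})\quad\text{if }\varepsilon>0.\tag{2}
$$
We omit the curve $\varepsilon=0$, which does not affect $n$ and across which $F$ generally jumps.

In terms of $F_\pm(x,\varepsilon)=F\big(x,\pm\sqrt{2(\varepsilon-W(x))}\big)$, this is the formulation of [1, §2.4]: two ordinary differential equations whose solutions match at the turning points. Limits at infinity are taken at fixed energy, as in the existence proof of [1]. The appendix covers limits at fixed velocity and distributional solutions as well.

**The iteration** of [1, §2.5] starts from $F^0=0$ and $n^0=0$. The function $F^k$ solves (2) with $n$ replaced by $n^{k-1}$, and $n^k=\int F^k\,dv$.

The constants of [1] are
$$
K=\frac{\sqrt2\,x_*}{\tau(0)}+\frac{\ell}{\sqrt2},\qquad
\mathcal L=1-\frac{e^{-K}}{\sqrt\pi}\int_{D+1}^\infty\frac{e^{-u}}{\sqrt u}\,du
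=1-2e^{-K}\int_{v_0}^\infty M\,dv,
$$
where $v_0=\sqrt{2D+2}$. Clearly $0<\mathcal L<1$.

**Theorem.** *Suppose that $0\le F_\infty\le AM$ for some $A>0$.*

**(a)** *There is exactly one solution $F$. It satisfies $0\le F\le AE$, and the outgoing limit $\lim_{x\to\infty}F_+(x,\varepsilon)$ exists for every $\varepsilon>0$.*

**(b)** *The sequences $F^k$ and $n^k$ are nonnegative and nondecreasing, and for all $k\ge0$,*
$$
\int_0^\infty\!\!\int_{\mathbb R}|F-F^k|\,\frac{dv\,dx}{\tau}
=\int_0^\infty|n-n^k|\,\frac{dx}{\tau}<A\ell e^{D}\mathcal L^k.
$$

**(c)** *At every point, and for all $k\ge0$,*
$$
0\le n-n^k\le A\mathcal L^k e^{-W},\qquad 0\le F-F^{k+1}\le A\mathcal L^kE.
$$

## 2. Previous work and what is new

Part (a) is Theorem 1 of Aoki, Giovangigli, Golse and Kosuge [1]. Part (b) is their Theorem 2: the substitution $|dv|=d\varepsilon/\sqrt{2(\varepsilon-W)}$ turns the double integral into their sum of norms of $F_\pm-F_\pm^k$.

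Theirs is the only earlier proof I know. It consists of three separate arguments.

1. Uniqueness follows from a weighted $L^2$ identity and the equality case of the Cauchy–Schwarz inequality [1, §3.2].
2. For existence, the turning-point conditions are solved separately for free and trapped molecules, producing two explicit kernels $K_\pm$. These are integrated in one variable, and monotone convergence gives a solution. Dominated convergence for the kernels then gives the outgoing limit [1, §3.3].
3. For the rate, the kernels are integrated in the other variable. After an algebraic cancellation on the trapped orbits, this yields an $L^1$ contraction [1, §3.4].

The proof below replaces these by one application of Banach's fixed-point theorem to $e^Wn$. It needs no $L^2$ identity, no turning-point equations and no kernels. Integrating over the *whole past* of a trajectory gives a single formula for free and trapped molecules. That formula is a weighted average, from which positivity, the upper bound and the contraction factor can be read off.

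Part (c) is new. Pointwise exponential convergence at a rate uniform in $x$ is suggested in [1, §4.2] on numerical evidence.

The method has classical roots in linear transport theory [3]. Supremum-norm contractions governed by an escape probability appear in Egger and Schlottbom [4, Lemma 3.1] and, for the velocity average, in Fan, An and Ying [5, Lemma 1]. Those results concern straight rays of uniformly bounded optical length, whereas trapped orbits here have infinite optical length. The two elementary inequalities in Step 1 also occur within the $L^1$ computation of [1, §3.4], and are proved again here. No result from these papers is assumed.

## 3. Proof of the theorem

Put $h=F/E$ and $\langle h\rangle(x)=\int h(x,v)M(v)\,dv$, so that $n=e^{-W}\langle h\rangle$. Let
$$
g(\varepsilon)=\sqrt{2\pi}\,e^{\varepsilon}F_\infty(-\sqrt{2\varepsilon})\in[0,A]\quad(\varepsilon>0),\qquad g(\varepsilon)=0\quad(\varepsilon<0).
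$$
Since $E$ is constant along trajectories, (2) becomes
$$
\frac{dh}{dt}=\frac{\rho(X)-h}{\tau(X)},\qquad\quad \lim_{t\to-\infty}h=g(\varepsilon)\quad\text{if }\varepsilon>0,\tag{3}
$$
with $\rho=\langle h\rangle$. For the trajectory passing through $(x,v)$ at time $0$, define
$$
w(t)=\exp\int_0^t\frac{ds}{\tau(X(s))},\qquad p(x,v)=w(-\infty)\in[0,1].
$$
Physically, $p$ is the probability of having arrived from infinity without a collision.

### Step 1. The velocity average of $p$ is bounded below

If $\varepsilon<0$, the trajectory is bounded. Hence $\tau(X)$ is bounded and $p=0$.

If $\varepsilon>0$, the trajectory comes from $+\infty$, turns at the point $a<x_*$ where $W(a)=\varepsilon$, and returns to $+\infty$. Its speed $u(y)=\sqrt{2(\varepsilon-W(y))}$ satisfies $u^2\ge2\varepsilon$ on $[x_*,\infty)$. On $[a,x_*]$ the function $u^2$ is concave, so $u^2\ge2\varepsilon\,(y-a)/(x_*-a)$ there. Therefore
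$$
\int_{\mathbb R}\frac{dt}{\tau(X(t))}=2\int_a^\infty\frac{dy}{\tau u}
\le\frac{2}{\sqrt{2\varepsilon}}\Big(\frac{2x_*}{\tau(0)}+\ell\Big)=\frac{2K}{\sqrt\varepsilon}.\tag{4}
$$

The trajectory through $(x,-v)$ is $t\mapsto X(-t)$, so $p(x,v)\,p(x,-v)=\exp\big(-\int_{\mathbb R}dt/\tau(X)\big)$. If $v\ge v_0$, then $\varepsilon\ge1$, and (4) gives
$$
p(x,v)+p(x,-v)\ge2\sqrt{p(x,v)\,p(x,-v)}\ge2e^{-K}.
$$
Integrating against $M$ over $v\ge v_0$, we obtain
$$
\langle p\rangle(x)\ge1-\mathcal L\qquad\text{for every }x>0.\tag{5}
$$

### Step 2. Solving (3) for a given bounded $\rho$

The equation in (3) says that $(wh)'=\rho(X)\,w'$. If $h$ is a bounded solution, then $wh\to p\,g(\varepsilon)$ as $t\to-\infty$. For $\varepsilon>0$ this follows from the boundary condition, and for $\varepsilon<0$ it holds because $p=0$. So $h$ must equal
$$
S\rho\,(x,v):=p\,g(\varepsilon)+\int_{-\infty}^0\rho(X(s))\,w'(s)\,ds.\tag{6}
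$$
Here $w'\ge0$ and $\int_{-\infty}^0w'=1-p$. Thus $S\rho$ is a weighted average of $g(\varepsilon)$ and values of $\rho$. In particular, $S\rho$ is bounded, $S$ preserves order, and
$$
0\le\rho\le A\ \Longrightarrow\ 0\le S\rho\le A,\qquad\quad
|S\rho-S\tilde\rho|\le(1-p)\,\|\rho-\tilde\rho\|_\infty.\tag{7}
$$

Conversely, let $h=S\rho$. Moving the origin of time to $t$ replaces $w$ by $w(t+\cdot)/w(t)$, so (6) gives
$$
w(t)\,h(X(t),\dot X(t))=p\,g(\varepsilon)+\int_{-\infty}^t\rho(X(s))\,w'(s)\,ds\qquad(t\in\mathbb R).\tag{8}
$$
Differentiating yields the equation in (3). If $\varepsilon>0$, then $p>0$ and $w(+\infty)<\infty$ by (4). Hence (8) shows that $h\to g(\varepsilon)$ as $t\to-\infty$, and that $h$ has a finite limit as $t\to+\infty$.

So $S\rho$ is the unique bounded solution of (3), and it has an outgoing limit.

### Step 3. The contraction

Let $T\rho=\langle S\rho\rangle$, acting on bounded Borel functions on $(0,\infty)$ with the supremum norm. By Step 2, the solutions of the problem are exactly the functions $F=E\,S\rho$ with $\rho=T\rho$. By (7) and (5),
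$$
|T\rho-T\tilde\rho|\le(1-\langle p\rangle)\,\|\rho-\tilde\rho\|_\infty\le\mathcal L\,\|\rho-\tilde\rho\|_\infty.
$$
Hence $T$ has exactly one fixed point $\rho$, the uniform limit of $\rho^k=T^k0$. Since $T$ preserves order and the bounds $0\le\rho\le A$,
$$
0=\rho^0\le\rho^1\le\dots\le\rho\le A,\qquad \|\rho-\rho^k\|_\infty\le\mathcal L^k\|\rho\|_\infty\le A\mathcal L^k.
$$
Together with Step 2, this proves (a).

By Step 2 again, the iterates are $n^k=e^{-W}\rho^k$ and $F^{k+1}=E\,S\rho^k$. They are therefore nonnegative and nondecreasing, and (c) follows from the last display and (7).

Finally, $F\ge F^k$, so
$$
\int_{\mathbb R}|F-F^k|\,dv=n-n^k\le A\mathcal L^ke^{-W}.
$$
Integrate against $dx/\tau$ and use $e^{-W}<e^D$ for $x\ne x_*$. This proves (b). ∎

## 4. A remark on convexity

Convexity is needed only to obtain the particular constant $\mathcal L$. Suppose instead that $W'<0$ on $(0,x_*)$. The integral in (4) is still finite, because $\varepsilon-W$ has a simple zero at $a$. So Step 2 is unchanged.

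For $y\ge x$ we have $W(y)\le\max(W(x),0)\le W(x)+D$. A molecule at $(x,v)$ with $v\le-v_0$ has therefore come directly from infinity at speed at least $\sqrt2$, and so $p(x,v)\ge e^{-\ell/\sqrt2}$. Thus (5), and with it the whole theorem, holds with $\mathcal L$ replaced by
$$
\mathcal L'=1-e^{-\ell/\sqrt2}\int_{v_0}^\infty M\,dv.
$$
This constant is smaller than $\mathcal L$ whenever $\sqrt2\,x_*/\tau(0)>\log2$, as is the case in all the numerical examples of [1].

## Appendix. Other readings of the boundary-value problem

The proof above does not use this appendix. Its purpose is to show that the result also holds when (1) is read in the sense of distributions, with limits taken at fixed velocity.

Let $F$ be the solution given by the theorem. Define $\bar F(v)=F_\infty(v)$ for $v<0$, and $\bar F(v)=\lim_{x\to\infty}F_+(x,v^2/2)$ for $v>0$.

**Proposition.**

**(i)** *As $x\to\infty$, $F(x,\cdot)\to\bar F$ in $L^1(\mathbb R)$. If $v>0$ and $F_\infty$ is continuous at $-v$, then also $F(x,\pm v)\to\bar F(\pm v)$.*

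**(ii)** *$F$ solves (1) in distributions. Let $G$ be any distributional solution with $G/E$ bounded, such that $G(x,\cdot)\to F_\infty$ on $(-\infty,0)$ almost everywhere or in $L^1$. Then $G=F$ almost everywhere.*

*Proof of (i).* Let $\gamma_\pm(\varepsilon)$ be the limits of $h$ as $t\to\pm\infty$, so that $\gamma_-=g$. For $x\ge x_*$, $\varepsilon>0$ and $\pm v>0$, integrating (3) between $x$ and infinity gives
$$
\big|h(x,v)-\gamma_\pm\big(v^2/2+W(x)\big)\big|\le\frac{\|\rho-h\|_\infty}{\sqrt{2\varepsilon}}\int_x^\infty\frac{dy}{\tau}.\tag{9}
$$
Now $W(x)\to0$, and translations are continuous in $L^1_{\rm loc}$. Hence $h(x,v)\to\gamma_\pm(v^2/2)$ in $L^1_{\rm loc}(\{\pm v>0\})$. The bound $0\le F\le Ae^DM$ then gives the convergence in $L^1(\mathbb R)$.

For the pointwise claim it suffices, by (9), to show that $\gamma_+$ is continuous wherever $g$ is. In the notation of Step 1, put $\mu_\varepsilon=\mathbf 1_{(a,\infty)}/(\tau u)$ and $m_\varepsilon(y)=\int_0^y\mu_\varepsilon$. Placing time $0$ at the turning point and letting $t\to\infty$ in (8) gives
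$$
\gamma_+(\varepsilon)=e^{-2m_\varepsilon(\infty)}g(\varepsilon)+2e^{-m_\varepsilon(\infty)}\int_0^\infty\rho\,\cosh(m_\varepsilon)\,\mu_\varepsilon\,dy.
$$
If $\varepsilon_j\to\varepsilon>0$, then $\mu_{\varepsilon_j}\to\mu_\varepsilon$ almost everywhere. By the bounds on $u$ in Step 1, this sequence is bounded in $L^{3/2}(0,x_*)$ and dominated by a multiple of $1/\tau$ on $(x_*,\infty)$. By Vitali's theorem it converges in $L^1$, so $m_{\varepsilon_j}\to m_\varepsilon$ uniformly. The claim follows.

*Proof of (ii).* The flow $\Phi_t$ of the trajectories preserves area, and
$$
h\circ\Phi_t-h=\int_0^t\frac{\rho-h}{\tau}\circ\Phi_s\,ds.
$$
Integrating against a test function and differentiating at $t=0$ gives $v\partial_xh-W'\partial_vh=(\rho-h)/\tau$ in distributions. This is equivalent to (1).

For uniqueness, put $H=(G-F)/E$. Choose a representative $\sigma$ of $\langle H\rangle$ whose supremum norm equals its essential supremum norm. For $\varepsilon>-D$, let $a(\varepsilon)<x_*$ solve $W(a)=\varepsilon$, and set $\Psi(t,\varepsilon)=\Phi_t(a(\varepsilon),0)$.

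The map $\Psi$ has Jacobian $\partial_\varepsilon(\dot X^2/2+W(X))=1$, and it carries $\partial_t$ to $v\partial_x-W'\partial_v$. Every energy level without a rest point is a single trajectory. By Sard's theorem, the image of $\Psi$ therefore has full measure.

It follows that for almost every $\varepsilon$, the function $H\circ\Psi(\cdot,\varepsilon)$ agrees almost everywhere with a bounded, locally absolutely continuous solution of $\dot H=(\sigma(X)-H)/\tau(X)$. If $\varepsilon>0$, this solution has a limit $\gamma(\varepsilon)$ at $t=-\infty$, by (4). As in Step 2, $H$ is then given almost everywhere by (6), with $\sigma$ and $\gamma$ in place of $\rho$ and $g$.

The argument following (9) shows that $H(x,v)\to\gamma(v^2/2)$ in $L^1_{\rm loc}(\{v<0\})$ as $x\to\infty$ outside a null set. The boundary condition forces $\gamma=0$ almost everywhere. Hence $|H|\le(1-p)\|\sigma\|_\infty$ almost everywhere. Averaging in $v$ and using (5) gives $\|\sigma\|_\infty\le\mathcal L\|\sigma\|_\infty$. So $\sigma=0$, and $H=0$ almost everywhere. ∎

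Some regularity of $F_\infty$ is needed for the pointwise claim in (i). If $W<0$ near infinity and $g$ has no left limit at $v^2/2$, then (9) shows that $F(x,-v)$ has no limit. For general data, pointwise limits must therefore be taken at fixed energy, as they are in the theorem and in [1, §3.3].
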